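\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amssymb,a4wide}
\title{On the specialized Krammer representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\TT{\mathbb{T}}
\def\LL{\mathcal{L}}
\def\EE{\mathcal{E}}
\def\HH{\mathcal{H}}
\def\lie{\mathfrak{l}}
\def\End{\mathrm{End}}
\def\ii{\mathrm{i}}
\def\al{\alpha}
\def\la{\lambda}
\def\si{\sigma}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
For every Artin group of type ADE, every algebraically closed field and every value of the two parameters, we decide whether the Krammer representation has Zariski-dense image. In rank at least 3, a specialization that is not defined over a finite field has Zariski closure containing $SL_N$ exactly when the parameters avoid an explicit finite list of curves. There is no isolated exception, even at complex roots of unity. This gives its sharp form to a theorem of I.~Marin on generic parameters. We also find all the parameters for which the representation is irreducible, and all those for which it is unitarizable. The starting point is a construction of the representation from the action of the Hecke algebra on the roots.

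\bigskip

\section{Introduction}

Artin groups of spherical type are linear because the Krammer representation is faithful. This was proved by Bigelow and Krammer for braid groups \cite{Bi,Kr2}, and by Cohen--Wales and Digne in types ADE \cite{CW,Di}. The representation depends on two parameters $q$ and $t$. Marin showed in \cite[Th\'eor\`eme B]{Ma1} that its image is Zariski-dense in the general linear group when they are generic. His proof goes through a Knizhnik--Zamolodchikov system and applies to formal parameters near $q=1$. He later extended it, in the same generic setting, to complex reflection groups \cite{Ma2}.

Less is known about individual parameters. In type A, Stoimenow \cite{Sto} proved density in the unitary group when $q,t$ are multiplicatively independent, the invariant form is definite and the representation is irreducible; he also discusses weaker sufficient conditions. Larsen, Rowell and Wang \cite{LRW} studied groups generated by a semisimple conjugacy class with three eigenvalues, under a ``no-cycle'' condition, and applied this to unitary representations of the Birman--Wenzl--Murakami algebras. The preliminary question of irreducibility was treated in characteristic 0 by Levaillant and Wales in type A \cite{LW}, and by Levaillant in types $D_n$ and $E_6$ \cite{Le1,Le2}.

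The aim of this paper is a necessary and sufficient condition for density, valid in all types ADE, in all characteristics and for all parameters (Theorem \ref{thdense}). It has three ingredients. The first is a model of the representation which gives the discriminant of its invariant form in closed form. The second is the exact range in which this form is definite; it rules out finite images. The third is a criterion for an algebraic group to contain $SL_N$ (Theorem A). No computer calculation is needed.

Section 2 fixes the notation and states the results. The model is built in section 3, unitarity is studied in section 4, and density in section 5. Section 6 gives applications to subgroups and to finite quotients. Section 7 deals with the exceptional curves in type $A_n$, and with rank 2.

\section{Notation and overview of the results}

\subsection{Artin groups and the Krammer representation}

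Let $W$ be a Coxeter group of type ADE, of rank $n\ge2$ and Coxeter number $h$. Let $\Phi$ be its root system, normalized by $(\beta,\beta)=2$, with simple roots $\al_i$ and simple reflections $s_i$. There are $N=nh/2$ positive roots. Each root has scalar product 1 with $2h-4$ roots, and is orthogonal to $\nu=N-2h+3$ positive roots.

Let $B$ be the Artin group and $\LL=\Z[q^{\pm1},t^{\pm1}]$. We write $\rho:B\to GL_N(\LL)$ for the Krammer representation, defined in section 3.1, and $\si_1,\dots,\si_n$ for the images of the Artin generators. They are conjugate in $\rho(B)$, and have characteristic polynomial
\begin{equation}\label{charpol}
(z-q)^{N-h+1}\,(z+q^{-1})^{h-2}\,(z-t).
\end{equation}
Throughout, $K$ is an algebraically closed field of any characteristic, and $\rho_{q,t}$ is the specialization of $\rho$ at $q,t\in K^\times$.

Join two distinct positive roots when they are not orthogonal, and let $\EE$ be the multiset of eigenvalues of the adjacency matrix plus the identity. These are the roots of the discriminant of Marin's infinitesimal quadratic form, which is computed in \cite[\S\S3.2, 7.3, 8.3]{Ma1}. We list them with multiplicities in brackets, and denote the smallest by $-\kappa$.
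$$
\begin{array}{|l|c|l|c|}
\hline
W&h&\EE&\kappa\\ \hline
A_2&3&3,\ \ 0\,[2]&0\\
A_n,\ n\ge3&n+1&2n-1,\ \ n-2\,[n],\ \ -1\,[(n+1)(n-2)/2]&1\\
D_n,\ n\ge4&2n-2&4n-7,\ \ 2n-7\,[n-1],\ \ 1\,[n(n-1)/2],\ \ -3\,[n(n-3)/2]&3\\
E_6&12&21,\ \ 3\,[20],\ \ -3\,[15]&3\\
E_7&18&33,\ \ 5\,[27],\ \ -3\,[35]&3\\
E_8&30&57,\ \ 9\,[35],\ \ -3\,[84]&3\\ \hline
\end{array}
$$
The largest element of $\EE$ is $2h-3$, and the others are at most $h-3$. We put
$$
D_W(q,t)=(t+q^{h-3})^n\,(t+q^{-3})^{N-n}\prod_{e\in\EE}(t-q^e).
$$

\subsection{Results on irreducibility and density}

\begin{theo}\label{thirr}
For all $q,t\in K^\times$, $\rho_{q,t}$ is irreducible if and only if $D_W(q,t)\ne0$.
\end{theo}

This extends \cite{LW,Le1,Le2} to all types, all $q$ and all characteristics. The main result is the following.

\begin{theo}\label{thdense}
Let $n\ge3$ and $q,t\in K^\times$. The Zariski closure of $\rho_{q,t}(B)$ contains $SL_N(K)$ if and only if the following three conditions hold:
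\begin{itemize}
\item[(a)] $D_W(q,t)\ne0$;
\item[(b)] $q^2\ne1$, $t\ne q^{-3}$, and moreover $t\ne-q^3$ when $n\le4$;
\item[(c)] $q$ and $t$ do not both lie in a finite subfield of $K$.
\end{itemize}
In that case the closure is $GL_N(K)$ if and only if $tq^{\nu}$ is not a root of unity.
\end{theo}

In types D and E the conditions on $t$ in (b) follow from (a). So in these types every irreducible complex specialization with $q^2\ne1$ has closure containing $SL_N$. Rank 2 is settled in Proposition \ref{rank2}; it is the only rank with isolated exceptions.

\subsection{Consequences for subgroups and finite quotients}

Marin's theorem also covers the subgroups generated by even powers of the Artin generators. This part of it extends as follows.

\begin{theo}\label{thpow}
Let $n\ge3$. Assume that $D_W(q,t)\ne0$ and that none of $q$, $tq^{\pm1}$, $tq^{\pm3}$ is a root of unity. Then for every $k\ge1$ the Zariski closure of $\langle\si_1^k,\dots,\si_n^k\rangle$ contains $SL_N(K)$.
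\end{theo}

When (c) fails the image is finite, but it is almost always a full linear or unitary group.

\begin{theo}\label{thfin}
Fix $W$ of rank $n\ge3$. For all but finitely many triples $(p,q,t)$ with $p$ prime and $q,t\in\overline{\F}_p^{\times}$ satisfying {\rm(a)} and {\rm(b)}, the image of $B$ in $PGL_N(\overline{\F}_p)$ lies, up to conjugacy, between $PSL_N(\F)$ and $PGL_N(\F)$ or between $PSU_N(\F)$ and $PGU_N(\F)$, for some finite field $\F$.
\end{theo}

We do not determine the finite exceptional set in this statement.

\subsection{Unitarity}

We call a complex representation unitarizable if it preserves a positive definite Hermitian form. In type A an invariant form was found by Budney and Song \cite{Bu,So}, and Budney showed that it is definite for suitable parameters. Unitarizability near $q=1$ in types D and E was conjectured in \cite{Ma1}, and the question is considered over formal series in \cite{Ma2}. For signatures of the related Katz--Long--Moody forms on braid groups, see \cite{Ne}.

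Unitarizability forces $|q|=|t|=1$. It is unchanged by complex conjugation and by $(q,t)\mapsto(-q,-t)$, and for $q^2=1$ the matrices $\si_i$ are monomial and unitary (section 3.1). The next theorem thus covers all the remaining cases.

\begin{theo}\label{thunit}
Let $q=e^{\ii\pi x}$ and $t=e^{\ii\pi y}$ with $0<x\le\frac12$ and $0\le y<2$. Then $\rho_{q,t}$ is unitarizable if and only if one of the following holds:
\begin{gather}
(2h-3)x<y<1-3x,\label{plus}\\
\max\big((2h-3)x,\ 1+(h-3)x\big)<y<\min(2-\kappa x,\ 3-3x).\label{minus}
\end{gather}
\end{theo}

The Zariski closure of a compact linear group is its complexification. Hence, for $n\ge3$, at every point of these regions satisfying (b), the closure of the image for the usual topology contains $SU(N)$.

\section{The Krammer representation and the Hecke module of roots}

\subsection{Definition of the operators $\si_i$}

Put $\delta=q-q^{-1}$, and let $\HH$ be the Hecke algebra of $W$ over $\LL$, with $T_i^2=\delta T_i+1$. The stabilizer of the highest root $\theta$ is a standard parabolic subgroup $W_\theta$ with $\nu$ reflections. Let $M$ be the $\HH$-module induced from the character $T_i\mapsto q$ of its Hecke algebra. We recall the standard description of such a module \cite{De}. It has the basis $m_\beta=T_d\otimes1$, $\beta\in\Phi$, where $d$ is the shortest element with $d\theta=\beta$, and
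\begin{equation}\label{hecke}
T_im_\beta=\begin{cases}
m_{s_i\beta}&\text{if }(\beta,\al_i)>0,\\
q\,m_\beta&\text{if }(\beta,\al_i)=0,\\
m_{s_i\beta}+\delta\,m_\beta&\text{if }(\beta,\al_i)<0.
\end{cases}
\end{equation}
The matrices $T_i$ are symmetric. The module $M$ has a bar involution fixing $m_\theta$, semilinear for $\bar q=q^{-1}$, $\bar t=t^{-1}$, $\overline{T}_i=T_i^{-1}=T_i-\delta$. The difference $\overline m_\beta-m_\beta$ is a combination, with coefficients in $\delta\Z[\delta]$, of the $m_\gamma$ with $\gamma>\beta$ in the usual partial order of roots. These coefficients are Deodhar's parabolic $R$-polynomials, up to normalization.

\begin{lemma}\label{lemY}
The linear automorphism $Y:m_\beta\mapsto\overline m_{-\beta}$ of $M$ commutes with $\HH$, and its matrix is symmetric.
\end{lemma}
\begin{proof}
Applying the involution to the first two lines of \eqref{hecke} gives $T_i\overline m_\gamma=\overline m_{s_i\gamma}$ if $(\gamma,\al_i)<0$, and $T_i\overline m_\gamma=q\overline m_\gamma$ if $(\gamma,\al_i)=0$. So the vectors $Ym_\beta$ satisfy the first two lines of \eqref{hecke}, and the third follows from the quadratic relation. Hence $Y$ commutes with the $T_i$, and so does its transpose $Y^\top$. Since $-\theta$ is the lowest root, $m_{-\theta}$ occurs in $\overline m_{-\beta}$ only for $\beta=\theta$. Thus $Y^\top m_{-\theta}=m_\theta=Ym_{-\theta}$. As $m_{-\theta}$ generates $M$, we get $Y^\top=Y$.
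\end{proof}

Let $V$ and $V^-$ be the spans of the $m_\beta$ for $\beta>0$ and for $\beta<0$. Then $YV^-=V$. Let $\pi:M\to V$ be the identity on $V$ and $tY$ on $V^-$.

\begin{definition}
We let $\si_i\in\End(V)$ be the restriction of $\pi T_i$. Explicitly,
$$\si_im_\beta=T_im_\beta\quad(\beta\ne\al_i),\qquad \si_im_{\al_i}=t\,\overline m_{\al_i}.$$
\end{definition}

The $m_\beta$ with $\beta\ne\al_i$ span a $\si_i$-stable hyperplane of $V$, on which $f_i=\si_i^2-\delta\si_i-1$ vanishes, and $\si_i$ acts by $t$ on the quotient. Together with \eqref{hecke} this gives \eqref{charpol}, so $\si_i$ is invertible.

\begin{prop}
The $\si_i$ satisfy the braid relations.
\end{prop}
\begin{proof}
We have $\pi T_im_\gamma=\si_i\pi m_\gamma$ for every root $\gamma\ne-\al_i$. This is clear for $\gamma>0$. For $\gamma<0$ we have $T_im_\gamma\in V^-$, so $\pi T_im_\gamma=tYT_im_\gamma=T_i\pi m_\gamma$; this vector lies in $V$, hence equals $\si_i\pi m_\gamma$.

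Now let $\beta>0$. The only negative root that can occur in $T_im_\beta$ is $-\al_i$. For adjacent $i,j$, those that can occur in $T_jT_im_\beta$ are $-\al_j$ and $-\al_i-\al_j$. Hence on $V$ we have $\si_j\si_i=\pi T_jT_i$ for $i\ne j$, and $\si_i\si_j\si_i=\pi T_iT_jT_i$ for adjacent $i,j$.
\end{proof}

We let $\rho$ be the resulting representation. Identify $V^-$ with $V$ by $m_{-\beta}\mapsto m_\beta$, and write
$$
T_i=\begin{pmatrix}A_i&E_i\\E_i&A'_i\end{pmatrix},\qquad
Y=\begin{pmatrix}S&R\\R^\top&0\end{pmatrix},\qquad \si_i=A_i+tRE_i.
$$
Here $E_i$ is the coordinate projection on $m_{\al_i}$, $Rm_\beta=\overline m_\beta$, and $A_i,A_i',S$ are symmetric. When $q^2=1$ we have $R=1$ and $S=0$, and $\si_i$ is monomial with nonzero entries among $1,q,t$.

Cohen and Wales prove in \cite[\S3]{CW} that there is exactly one representation of the form $A_i+tE_iF_i$, with $F_i$ independent of $t$ and $E_iF_iE_i=E_i$, and this is their definition of the Krammer representation. (Their parameters are $r=q^{-1}$ and $tq^3$, and their matrices are $r$ times these.) Hence it is given by the $\si_i^\top$. Transposition affects none of the properties studied here. The uniqueness has two further consequences.
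\begin{itemize}
\item Conjugation by the diagonal matrix with entries $(-1)^{\mathrm{ht}\,\beta}$ takes $-\si_i(q,t)$ to $\si_i(-q,-t)$.
\item Let $W'\subset W$ be an irreducible standard parabolic subgroup, with Artin group $B'$. The $m_\beta\in V$ with $\beta$ not a root of $W'$ span a $B'$-submodule, and the quotient is the Krammer representation of $B'$.
\end{itemize}

\subsection{An invariant form}

Put $G=tRR^\top+S-t^{-1}$, a symmetric matrix, and write $X^*=\overline X{}^\top$.

\begin{prop}\label{form}
We have $f_i=tGE_i$ and $\si_iG=G\si_i^\top$. The matrix $GR^*$ satisfies $(GR^*)^*=-GR^*$ and $\si_i(GR^*)\si_i^*=GR^*$.
\end{prop}
\begin{proof}
We drop the index $i$. From $TY=YT$ we get
$$AS-RE=SA-ER^\top,\qquad AR=SE+RA'.$$
Also $ER=E=R^\top E$ by triangularity, and $EA=0$, $A'E=\delta E$, $A^2=\delta A+1-E$ by \eqref{hecke}. Hence
$$\si^2=\delta A+1-E+t(SE+\delta RE)+t^2RE=\delta\si+1+tGE.$$
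Likewise
$$\si G=t^2RER^\top+t\,(SER^\top+RES+RA'R^\top)+(AS-RE)-t^{-1}A$$
is symmetric, that is, $\si G=G\si^\top$.

The bar involution of $M$ has matrix $\left(\begin{smallmatrix}R&S\\0&R^\top\end{smallmatrix}\right)$, so $R\overline R=1$ and $R\overline S+SR^*=0$. It follows that $GR^*=tR-(tR)^*+SR^*$ is skew-Hermitian. Next, $\si R\overline\si=R$. Indeed $R\overline\si m_\beta=\overline{\si m_\beta}$ equals $T^{-1}\overline m_\beta$ for $\beta\ne\al_i$ and $t^{-1}m_{\al_i}$ for $\beta=\al_i$, and in both cases $\si=\pi T$ sends it to $\overline m_\beta$. Therefore $\si GR^*\si^*=G(\overline\si\,\overline R\,\si)^\top=GR^*$.
\end{proof}

\subsection{The discriminant}

\begin{prop}\label{discr}
We have $\det G=\pm t^{-N}D_W(q,t)$. If $q\in\C$ is transcendental, the corank of $G$ at $t\in\C^\times$ is the multiplicity of $t$ as a root of $D_W(q,\cdot)$.
\end{prop}
\begin{proof}
The Schur complement of the lower right block in $t^{-1}-Y$ is $-G$. Put $Z=Y^{-1}$. As $\det Y=\pm1$, we get $\det(t-Z)=\pm t^N\det G$, and the coranks of $t-Z$ and $G$ agree. It remains to show that $Z$ is diagonalizable over $\Q(q)$, with characteristic polynomial $D_W$.

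Let $w_0$ be the longest element of $W$. We have $Zm_\theta=m_{-\theta}$ and $T_{w_0}m_\theta=q^\nu m_{-\theta}$, so $T_{w_0}^2m_\theta=q^{2\nu}Z^2m_\theta$. Since $T_{w_0}^2$ is central, $T_{w_0}^2=q^{2\nu}Z^2$ on $M$. Over $\Q[[q-1]]$ the Hecke algebra is a product of matrix algebras indexed by the irreducible characters $\chi$ of $W$. By Springer's theorem \cite[9.2.2]{GP}, $T_{w_0}^2$ is the scalar $q^{2\omega_\chi}$ in the factor $\chi$, where $\omega_\chi$ is the scalar by which the sum of all reflections acts in $\chi$. So on the $\chi$-part of $M$ the operator $q^{\nu-\omega_\chi}Z$ is an involution. At $q=1$ it reduces to $m_\beta\mapsto m_{-\beta}$.

Thus $Z$ is diagonalizable. Let $\Xi$ be the sum of the reflections minus $\nu$, acting on the permutation module with basis $\Phi$. The eigenvalues of $Z$ are the $q^e$ for $e$ an eigenvalue of $\Xi$ on even vectors, and the $-q^e$ for $e$ an eigenvalue on odd vectors. Now
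$$\Xi\, m_\beta=m_{-\beta}+\sum_{(\gamma,\beta)=1}m_\gamma.$$
On even vectors the spectrum is $\EE$, by definition. On odd vectors $\Xi+3$ is the Gram matrix of the positive roots. Since $\sum_{\gamma>0}(v,\gamma)\gamma=hv$ for all $v$, this matrix has eigenvalues $h$ and $0$, with multiplicities $n$ and $N-n$.
\end{proof}

\subsection{Irreducibility}

We now specialize $q$ and $t$ in $K^\times$.

\begin{prop}\label{socle}
Unless $q^2=t^2=1$, the image of $G$ is a nonzero submodule of $V$ contained in every nonzero submodule.
\end{prop}
\begin{proof}
The $f_i$ are conjugate, and they are nonzero. Indeed, if $q^2=1$ then $f_i=(t^2-1)E_i$. If $q^2\ne1$ it suffices to look at a parabolic quotient of type $A_2$. There $\si_1m_{\al_1}=t(m_{\al_1}-\delta m_{\al_1+\al_2})$, so $m_{\al_2}$ has coefficient $-t\delta$ in $f_1m_{\al_1}$. Hence $G\ne0$, and its image is a submodule by Proposition \ref{form}.

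Let $U$ be a nonzero submodule, and let $\beta$ be a root of minimal height occurring in some $u\in U$. If $\beta$ were not simple, we could choose $i$ with $(\beta,\al_i)=1$, and $\beta-\al_i$ would occur in $\si_iu$. So $E_iU\ne0$ for some $i$, and $U$ contains the image of $f_i=tGE_i$. By conjugation it contains $Gm_{\al_j}$ for all $j$. The preimage of $U$ under $G$ is stable under the $\si_j^\top$, and $\si_j^\top m_\beta\in A_jm_\beta+Km_{\al_j}$. By induction on the height, this preimage contains every $m_\beta$.
\end{proof}

Theorem \ref{thirr} follows from Propositions \ref{discr} and \ref{socle}, except when $q^2=t^2=1$. In that case $G=0$, so $D_W=0$, and we may assume $q=1$. The map $m_\beta\mapsto1$ (if $t=1$) or $m_\beta\mapsto\beta$ (if $t=-1$) is then a morphism onto a representation of dimension $1$ or $n<N$. This completes the proof.

\section{Unitarity and finite images}

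\subsection{Proof of Theorem \ref{thunit}}

Let $H(x,y)$ be the Hermitian matrix $-\ii GR^*$ at $q=e^{\ii\pi x}$, $t=e^{\ii\pi y}$. It is singular exactly on the lines
$$y-ex\in2\Z\quad(e\in\EE),\qquad y-ex\in1+2\Z\quad(e=h-3,\,-3),$$
which we call walls. Each has a multiplicity, read off from $D_W$. For $0<x\le\frac12$, a unitarizable $\rho_{q,t}$ is irreducible by Proposition \ref{socle}. By Schur's lemma, $\rho_{q,t}$ is therefore unitarizable if and only if $H$ is definite. This property is constant on each component of the complement of the walls.

Let $\Omega_+$ and $\Omega_-$ be the convex subsets of the half-plane $x\ge0$ defined by \eqref{plus} and \eqref{minus}. They are cut out by walls, and they meet no wall because $\EE\subset[-\kappa,2h-3]$. They contain respectively $(0,\frac12)$ and $(0,\frac32)$, where $H=\pm2$. Hence $H$ is definite on them. We prove the converse by induction on $n$.

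In type $A_2$ the walls are $y\in\Z$, $y-3x\in2\Z$ and $y+3x\in1+2\Z$. They cut the rectangle $[0,\frac12]\times[0,2]$ into $\Omega_+$, $\Omega_-$ and five other regions, which contain respectively
$$\textstyle(\frac16,\frac16),\quad(\frac16,\frac56),\quad(\frac12,\frac12),\quad(\frac12,\frac54),\quad(\frac12,\frac74).$$
At these points two of $q,-q^{-1},t$ coincide. If $\si_1,\si_2$ were unitary, each would be scalar on a plane of $\C^3$. They would then have a common eigenvector, contradicting irreducibility.

For $n\ge3$ we use the parabolic subgroup $W'\subset W$ given by
$$A_{n-1}\subset A_n,\qquad A_3\subset D_4\subset D_5\subset\cdots,\qquad D_5\subset E_6\subset E_7\subset E_8.$$
Its Coxeter number $h'$ satisfies $h\le2h'-2$. Suppose that $H(x,y)$ is definite. The Krammer representation of $B'$ is then unitarizable, so $(x,y)$ lies in one of the two regions attached to $W'$, say $\Omega'_\pm$. On this region we have $(h'-1)x<1$, and
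$$0<y-ex<2\quad\text{for }-\kappa'\le e\le2h'-3.$$
This range of $e$ contains $h-3$. It contains every element of $\EE$ except $2h-3$ and, in types $A_3$ and $D_4$, except $-\kappa$. We also have $|y-(2h-3)x|<2$ and $0<y+\kappa x<4$ there, and the lines $y+3x\in1+2\Z$ are walls for $W'$. So the only walls which can meet $\Omega'_\pm$ are
\begin{itemize}
\item $y=(2h-3)x$, of multiplicity 1;
\item $y=1+(h-3)x$, of multiplicity $n$;
\item $y=2-\kappa x$, of multiplicity 2, in types $A_3$ and $D_4$ only.
\end{itemize}

Join $(0,1\mp\frac12)$ to $(x,y)$ by a segment; it lies in $\Omega'_\pm$. After moving $(x,y)$ slightly, we may assume that it meets the walls one at a time, at points where $q$ is transcendental. By Rellich's theorem the eigenvalues of $H$ along the segment are given by $N$ real analytic functions. At a wall of multiplicity $k$, the corank of $H$ and the order of vanishing of $\det H$ both equal $k$ (Proposition \ref{discr}). So exactly $k$ of these functions vanish, each simply, and they change sign.

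Suppose that some wall is crossed. Then the largest multiplicity met exceeds the sum of the others, and the total is less than $N$. This is clear from the list except in type $A_3$. In that type the walls $y=1+x$ and $y=2-x$ cannot both be crossed, since $x\le\frac12$. Hence some eigenvalue changes sign exactly once and another never does, which contradicts definiteness. So no wall is crossed, and $(x,y)\in\Omega_\pm$.\qed

\subsection{Finite images}

We now apply the classical method of testing definiteness at all Galois conjugates, as in \cite{BH}.

\begin{prop}\label{finite}
Let $n\ge3$, $\mathrm{char}\,K=0$ and $q^2\ne1$. If $\rho_{q,t}(B)$ is finite modulo scalars, then $t=q^{-3}$.
\end{prop}
\begin{proof}
By \eqref{charpol}, $q^2$ and $c=t/q$ are roots of unity. So is $\det\si_i$, and the image is finite. Passing to a parabolic quotient, we may assume that $W$ has type $A_3$. Every embedding of $\Q(q,t)$ in $\C$ gives a unitarizable representation. For $h=4$, condition \eqref{plus} forces $x<\frac18$, while \eqref{minus} reads $\max(5x,1+x)<y<2-x$ and forces $x<\frac13$.

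So every conjugate of $q^2$ has argument in $(-\frac{2\pi}3,\frac{2\pi}3)$. Let $\ell>2$ be the order of $q^2$. One such conjugate is $e^{2\ii\pi k/\ell}$, with $k=\frac{\ell-1}2$, $\frac\ell2-1$ or $\frac\ell2-2$ according as $\ell$ is odd, $\ell\equiv0$ or $\ell\equiv2\bmod 4$. It follows that $\ell\in\{4,6,10\}$.

Choose an embedding with $q^2=e^{2\ii\pi x}$, where $x=\frac14,\frac16,\frac3{10}$ respectively. Changing the signs of $q$ and $t$ does not change $c$. So every conjugate of $c$ over $\Q(q^2)$ has the form $e^{\ii\pi(y-x)}$, with $y-x$ lying respectively in the open interval
$$\textstyle(1,\frac32),\qquad(1,\frac53),\qquad(\frac65,\frac75).$$
These conjugates thus lie on an open arc of length at most $\frac{2\pi}3$.

Let $\ell'$ be the order of the group generated by $q^2$ and $c$, and suppose that a prime $p$ divides $\ell'/\ell$. The conjugates of $c$ over the field of $(\ell'/p)$-th roots of unity all have the same $p$-th power. Since $\ell$ is even, their number is $p$, or $p-1$ with $p$ odd. So many vertices of a regular $p$-gon do not fit on such an arc. Hence $c^\ell=1$. The only possibility left is $x=\frac16$, $y-x=\frac43$, and then $t=-\ii=q^{-3}$.
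\end{proof}

\section{Algebraic envelope of the Krammer representation}

In sections 5.1 and 5.2, $V$ is any $K$-vector space of dimension $N=d_1+d_2+1$, where $d_1>d_2\ge2$. We fix $a,c\in K^\times$ such that
\begin{equation}\label{hyp}
a\ne-1,\qquad c\ne a^2,\qquad(a,c)\ne(1,-1),\qquad d_1>2d_2\ \text{ if }\ ac=1,
\end{equation}
and put $P(z)=(z-1)(z-a)$.

\begin{definition}
An element $g\in GL(V)$ has \emph{type} $(a,c)$ if its characteristic polynomial is $(z-1)^{d_1}(z-a)^{d_2}(z-c)$, $P(g)$ has rank 1, and $(g-c)P(g)=0$.
\end{definition}

\subsection{Elements of type $(a,c)$}

Let $g$ have type $(a,c)$. The plan of excluding permuted summands and tensor decompositions, and the later use of a $g$-stable maximal torus, follow \cite[\S2]{LRW}. The rank condition replaces their semisimplicity and no-cycle hypotheses.

\begin{lemma}\label{perm}
If $g$ permutes nontrivially the nonzero summands of a decomposition $V=\bigoplus V_j$, then it exchanges two summands of dimension 1 and preserves the others.
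\end{lemma}
\begin{proof}
If $gV_j\ne V_j$, the component $V_j\to gV_j$ of $P(g)$ is $-(1+a)g$, which is injective. So there is a single nontrivial cycle, and it consists of lines. If its length is $k$, a polynomial $z^k-\mu$ divides $P(z)(z-c)$. For $k=3$ this gives $\mu=a^3=ac=1$, whence $c=a^2$. So $k=2$.
\end{proof}

\begin{lemma}\label{tens}
The element $g$ is not of the form $g'\otimes g''$ with both factors of size at least 2.
\end{lemma}
\begin{proof}
Suppose it is. Neither factor is scalar, since $P(g)$ has rank 1. Triangularizing $g''$ shows that $P(\mu g')=0$ for all the eigenvalues $\mu$ of $g''$, counted with multiplicity, except at most one. Such a $\mu$ is determined by $g'$, because the two roots of the minimal polynomial of $g'$ have sum $(1+a)/\mu\ne0$. The same holds with the factors exchanged.

If $a=1$, each factor has only one eigenvalue, so $c=1=a^2$. Hence $a\ne1$. Each factor is then diagonalizable with two eigenvalues of ratio $a$, one of which is simple. Let $k+1$ and $l+1$ be the sizes. The eigenvalues of $g$ are $\mu,\mu a,\mu a^2$ for some $\mu$, with multiplicities $(1,k+l,kl)$ or $(k,kl+1,l)$, up to reversal. One multiplicity is 1, so the second pattern is a case of the first. The middle eigenvalue is not simple, so it is $1$ or $a$. It is not $a$, as $c\ne a^2$. Thus $c=a^{-1}$ and $d_1=k+l\le2kl=2d_2$, contradicting \eqref{hyp}.
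\end{proof}

\begin{lemma}\label{dual}
There is no $\mu\in K^\times$ such that $g$ is conjugate to $\mu g^{-1}$.
\end{lemma}
\begin{proof}
The map $z\mapsto\mu/z$ would permute the eigenvalues and preserve their Jordan types. These types are pairwise distinct. If $1,a,c$ are distinct, or if $a=1$, this is seen on the multiplicities. Otherwise $c$ is the only one of the two eigenvalues with a nontrivial Jordan block. So every eigenvalue is fixed, and $\mu=a^2=c^2=1$. This contradicts \eqref{hyp}.
\end{proof}

\subsection{A density criterion}

\begin{theoA}
Assume \eqref{hyp}. Let $\Gamma\subset GL(V)$ be a closed subgroup containing elements $g_1,\dots,g_n$ of type $(a,c)$ which generate an irreducible group, where $n<N-1$. Then either $\Gamma$ is finite modulo scalars, or $\Gamma\supset SL(V)$.
\end{theoA}

\begin{proof}
Put $g=g_1$, and assume that $\Gamma$ is infinite modulo scalars.

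\smallskip\noindent
\emph{Step 1: a unital subalgebra $\mathcal A\subset\End(V)$ normalized by $\Gamma$ is $K$ or $\End(V)$.}
The subspace $\mathrm{rad}(\mathcal A)V$ is proper and $\Gamma$-stable, so $\mathcal A$ is semisimple. The group generated by the $g_i$ permutes the isotypic components of $V$ transitively. If there were several, Lemma \ref{perm} would make them $N$ lines permuted transitively by at most $n$ transpositions, whereas $n<N-1$. So $V=U\otimes U'$ with $\mathcal A=\End(U)\otimes1$. By the Skolem--Noether theorem $g$ is a tensor product, and Lemma \ref{tens} proves the claim.

\smallskip
It follows that the identity component $\Gamma^\circ$ spans $\End(V)$. So it is reductive with scalar centre, and its derived group $L$ is semisimple and irreducible. The Lie algebra $\lie\subset\End(V)$ of $L$ contains nonzero nilpotent elements, so it too generates $\End(V)$. Thus $V$ is an irreducible $\lie$-module. Moreover $V$ is not self-dual as an $L$-module: otherwise $\Gamma$ would preserve a nondegenerate bilinear form up to scalars, against Lemma \ref{dual}. In particular, if $L$ is simple, it has type $A_r$ with $r\ge2$, type $D_r$ with $r\ge5$ odd, or type $E_6$.

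Until the end of this proof, roots, weights and the Weyl group are those of $L$, and $\la$ is the highest weight of $V$.

\smallskip\noindent
\emph{Step 2: if $\lie$ contains an element of rank 1 or 2, then $L=SL(V)$.}
The lines spanned by such elements form a closed $L$-stable subvariety of $\mathbb P(\lie)$, so a Borel subgroup fixes one of them, say $KX$. If $X$ had weight 0, it would be fixed by the Borel subgroup, hence by $L$, and would be scalar. So $X$ is a root vector of some simple factor $L_1$.

Write $V=U\otimes U'$, where $L_1$ acts on $U$ and the other factors act on $U'$. Then $\dim U'\le2$. If $\dim U'=2$, there are exactly two simple factors. They span algebras of different dimensions $(N/2)^2$ and $4$, each of which is then normalized by $\Gamma$. This contradicts Step 1, so $L$ is simple.

Let $r$ be its rank. As $L$ is simply laced, all root vectors have rank at most 2, and the root vectors $X_1,\dots,X_r$ of the negative simple roots generate the negative nilpotent subalgebra. If $v$ is a highest weight vector, irreducibility under $\lie$ gives $V=Kv+\sum X_jV$. Therefore
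$$N\le2r+1.$$
The Weyl orbit of a weight that is not self-dual has at least $27$ elements in type $E_6$, and at least $2^{r-1}$ in type $D_r$. So $L$ has type $A_r$. There the orbit has at least $r(r+1)$ elements if $\la$ involves two fundamental weights, and $\binom{r+1}j$ elements if $\la=k\varpi_j$. As $k\varpi_2$ is self-dual for $r=3$, we get $\la=k\varpi_1$, up to symmetry of the diagram. Then $X_jv=0$ for $j>1$, so $X_1v\ne0$. If $k\ge2$, the weight of $X_1v$ is nonzero and not conjugate to $\la$, which gives $N\ge2r+2$. Hence $k=1$, $N=r+1$ and $L=SL(V)$.

\smallskip
We now suppose that $\lie$ has no element of rank 1 or 2, and derive a contradiction.

\smallskip\noindent
\emph{Step 3: $g$ is semisimple and $c=a^{-1}$.}
No $u\in\Gamma$ has $\mathrm{rank}(u-1)=1$. Indeed $uXu^{-1}-X=[u-1,X]u^{-1}$ would have rank at most 2, hence vanish, for all $X\in\lie$, and $u$ would be scalar. If $a=1$, the semisimple part of $g$ is such an element $u$. If $a\ne1$ and $c\in\{1,a\}$, its unipotent part is one. So $1,a,c$ are distinct and $g$ is semisimple. Let $Kv$ be its eigenline for $c$.

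An eigenvector of $\mathrm{Ad}\,g$ in $\End(V)$ with eigenvalue outside $\{1,a,a^{-1}\}$ maps the hyperplane $\ker P(g)$ into $Kv$, so has rank at most 2. Hence the eigenvalues of $\mathrm{Ad}\,g$ on $\lie$ lie in $\{1,a,a^{-1}\}$. As $Kv$ is not $\lie$-stable, one of $ca^{\pm1}$ lies in $\{1,a\}$. Since $c\ne a^2$, we get $c=a^{-1}$ and $a^3\ne1$. So $a$ has order at least 4.

\smallskip\noindent
\emph{Step 4: $g$ is a scalar multiple of an element of $L$.}
A semisimple automorphism of $L$ stabilizes a maximal torus \cite[7.5]{Ste}. So $g$ normalizes a maximal torus $\TT$ and permutes its weight spaces in $V$. Suppose that it does so nontrivially. By Lemma \ref{perm}, the elements $gsg^{-1}s^{-1}$, $s\in\TT$, form a nontrivial torus acting trivially on a subspace of codimension 2. Its Lie algebra contains an element of rank 1 or 2, which is excluded. Hence $g$ centralizes $\TT$, and so acts on $L$ as conjugation by some $s\in\TT$. By Schur's lemma $g\in K^\times s$. Lemma \ref{tens} now shows that $L$ is simple.

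\smallskip\noindent
\emph{Step 5: conclusion.}
For each root $\gamma$ write $\gamma(s)=a^{-d(\gamma)}$ with $d(\gamma)\in\{0,\pm1\}$. As $a$ has order at least 4, the function $d$ is odd and additive, so it extends to a nonzero linear form. Choose simple roots on which $d\ge0$. The highest root has $d\le1$, so $d$ is the coefficient of a simple root, say the $j$-th, which occurs once in the highest root.

Let $V_0=Kv$, $V_1$, $V_2$ be the eigenspaces of $g$ for $a^{-1},1,a$, and put $V_{-1}=V_3=0$. A root vector of weight $\gamma$ maps $V_i$ into $V_{i-d(\gamma)}$. So $v$ is a weight vector killed by the positive root vectors. By irreducibility under $\lie$, it has weight $\la$, and each weight $\mu$ occurs in $V_{d(\la-\mu)}$. As $V_0$ is a line, the simple reflections other than the $j$-th fix $\la$, and $\la=k\varpi_j$. The lowest weight $\la^-$ satisfies $d(\la-\la^-)=2$.

Since $\la$ is not self-dual, $j$ is a spin node in type $D_r$. The value of $d(\la-\la^-)$ is $k\min(j,r+1-j)$ in type $A_r$, $k(r-1)/2$ in type $D_r$, and $2k$ in type $E_6$. Up to symmetry, this leaves the following cases, of which the last three are minuscule.
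$$
\begin{array}{|c||c|c|c|c|}
\hline
(L,\la)&(A_r,2\varpi_1)&(A_r,\varpi_2),\ r\ge4&(D_5,\varpi_5)&(E_6,\varpi_1)\\ \hline
d_1=\dim V_1&\le r&2(r-1)&10&16\\ \hline
d_2=\dim V_2&\ge r&(r-1)(r-2)/2&5&10\\ \hline
\end{array}
$$
In the first column, $d_1$ is at most the number of roots with $d=1$, and $V_2$ contains $r$ conjugates of $\la$. In every case $d_1\le2d_2$, which contradicts \eqref{hyp}.
\end{proof}

\subsection{Proof of Theorem \ref{thdense}}

\begin{prop}\label{prim}
Let $n\ge3$, and assume {\rm(a)} and {\rm(b)}. Then a closed subgroup $\Gamma\subset GL_N(K)$ containing $\rho_{q,t}(B)$ is finite modulo scalars or contains $SL_N(K)$.
\end{prop}
\begin{proof}
Put $g_i=q^{-1}\si_i$. By section 3 these elements generate an irreducible group and have type $(a,c)=(-q^{-2},t/q)$, with $d_1=N-h+1$ and $d_2=h-2\ge2$. We have $d_1-d_2=\nu>0$ and $n<N-1$.

Let us check \eqref{hyp}. Its first two conditions read $q^2\ne1$ and $t\ne q^{-3}$. If $(a,c)=(1,-1)$, then $t=-q^{-3}$, which (a) excludes. Finally $ac=1$ means $t=-q^3$, so that $n\ge5$. The inequality $d_1>2d_2$ reads $(6-n)h<10$, and it holds for $n\ge5$, since $h\le8$ when $n=5$.

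Theorem A therefore applies to $K^\times\Gamma$. If this group contains $SL_N(K)$, so does its commutator subgroup, which lies in $\Gamma$.
\end{proof}

Assume (a), (b) and (c). Then the image is infinite modulo scalars. In characteristic 0 this is Proposition \ref{finite}. In positive characteristic it holds because one of $q^2$, $t/q$ is not a root of unity. So the closure contains $SL_N(K)$. The last assertion of the theorem follows from $\det\si_i=\pm tq^\nu$.

Conversely, the image is reducible if (a) fails, finite if (c) fails, and monomial if $q^2=1$. The polynomial $D_W$ vanishes at $t=q^{-3}$ in types D and E, and at $t=-q^3$ in type $D_4$. The remaining cases have type A. For them, Proposition \ref{curves} below places the image in an algebraic group of dimension less than $N^2-1$.\qed

\section{Applications to subgroups and finite quotients}

\subsection{Proof of Theorem \ref{thpow}}

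Keep the notation of Proposition \ref{prim}. The hypothesis says that none of $a$, $c$, $c/a$, $c/a^2$, $ac$ is a root of unity. So $1,a^k,c^k$ are distinct, $g_i^k$ has type $(a^k,c^k)$, and this pair satisfies \eqref{hyp}. Moreover $g_i$ is a polynomial in $g_i^k$, so the $g_i^k$ generate an irreducible group. It is infinite modulo scalars, and we conclude by Theorem A as before.\qed

\subsection{Proof of Theorem \ref{thfin}}

We use the theorem of Larsen and Pink on sufficiently general finite subgroups \cite[Theorem 0.5]{LP}. For $PGL_N$ it provides a constructible family over $\Z$ of proper closed subgroups with the following property: a finite subgroup of $PGL_N(\overline\F_p)$ contained in no member of the family lies between the group of fixed points of a Frobenius map and its derived group. This is the conclusion we want.

Suppose then that the image of $B$ lies in a member of the family. By Proposition \ref{prim} this member is finite. The finite members of a constructible family have bounded order. So there is an integer $C$, depending only on $N$, such that $\rho_{q,t}(b)^C$ is scalar for all $b\in B$.

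Let $\mathcal O$ be the ring obtained from $\LL$ by imposing these equations and inverting the Laurent polynomials that appear in (a) and (b). By Theorem \ref{thdense} it has no homomorphism to a field of characteristic 0. So $\mathcal O\otimes\Q=0$, and only finitely many primes $p$ occur. For each of them there are finitely many pairs $(q,t)$, since $q^{4C}=1$ and $t^C=q^C$.\qed

\section{Study of type $A_n$}

\subsection{The exceptional curves}

Consider the Temperley--Lieb algebra on $n+1$ strands over $\Z[z^{\pm1}]$, with generators $u_i$ satisfying $u_i^2=-(z^2+z^{-2})u_i$. The group $B$ acts on its modules through $b_i=z+z^{-1}u_i$. Let $U_k$ be the standard module spanned by the link patterns with $k$ arcs.

\begin{prop}\label{curves}
Let $W$ have type $A_n$, let $z\in K^\times$, and assume that $\rho_{q,t}$ is irreducible.
\begin{enumerate}
\item If $q=z^2$ and $t=q^{-3}$, then $\rho_{q,t}\simeq S^2U_1$, where $\dim U_1=n$.
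\item If $n=3$, $q=-z^{-2}$ and $t=-q^3$, then $\rho_{q,t}\simeq U_1\otimes U_2$, where $\dim U_2=2$.
\item If $n=4$, $q=-z^{-2}$ and $t=-q^3$, then $\rho_{q,t}\simeq\Lambda^2U_2$, where $\dim U_2=5$.
\end{enumerate}
\end{prop}

The first case is due to Krammer \cite{Kr1}. All three are instances of the relation between the Birman--Wenzl--Murakami and Temperley--Lieb algebras studied by Larsen and Rowell \cite{LR}. We give a proof which covers every specialization.

\begin{proof}
By the Brauer--Nesbitt theorem it suffices to compare characteristic polynomials, so we may work over $\Q(z)$ with $z$ an indeterminate. There $\rho_{q,t}$ is irreducible by Theorem \ref{thirr}. In each case $\delta=z^2-z^{-2}$ and $t=z^{-6}$. Let $\mathcal B$ be the Birman--Wenzl--Murakami algebra, defined by the braid relations and
$$\si_i-\si_i^{-1}=\delta(1-e_i),\qquad\si_ie_i=te_i,\qquad e_i\si_je_i=t^{-1}e_i\quad(|i-j|=1).$$
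The Krammer representation factors through $\mathcal B$ \cite{CGW}. In it $e_1=-f_1/(t\delta)$ has rank 1, and $e_1\si_j=qe_1$ for $j\ge3$, because $E_1\si_j=qE_1$.

The element $e_1$ is a nonzero multiple of an idempotent, and $e_1\mathcal Be_1$ is spanned by the products of $e_1$ with words in $\si_3^{\pm1},\dots,\si_n^{\pm1}$ \cite{BW}. A simple module $U$ with $e_1U\ne0$ is determined by the $e_1\mathcal Be_1$-module $e_1U$. So any $\mathcal B$-module in which $e_1$ has rank 1, and the $\si_j$ with $j\ge3$ act on its image by $q$, has $\rho_{q,t}$ as a composition factor.

The relations of $\mathcal B$ hold for $\si_i=b_i\otimes b_i$ and $e_i=u_i\otimes u_i$, since $b_i^{-1}=z^{-1}+zu_i$, $b_iu_i=-z^{-3}u_i$, and $u_ib_ju_i=-z^3u_i$ for $|i-j|=1$. Let $j\ge3$. The space $u_1U_1$ is a line, on which $b_j$ acts by $z$. For $n=3$, $u_1U_2$ is a line on which $b_j$ acts by $-z^{-3}$. For $n=4$ it is a plane, on which $b_j$ has the eigenvalues $z$ and $-z^{-3}$. So each of the three modules has $\rho_{q,t}$ as a composition factor, and each has dimension $N$.
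\end{proof}

\subsection{Rank 2}

The last case is essentially a consequence of \cite{TW,RT}.

\begin{prop}\label{rank2}
Let $W$ have type $A_2$, and put $(\la_1,\la_2,\la_3)=(q,-q^{-1},t)$. The Zariski closure $\Gamma$ of $\rho_{q,t}(B)$ contains $SL_3(K)$ if and only if the following all hold: condition {\rm(c)}; $\la_i\ne-\la_j$ and $\la_i^2\ne\pm\la_j\la_k$ whenever $\{i,j,k\}=\{1,2,3\}$; and $\{\la_1,\la_2,\la_3\}$ is not proportional to $\{\zeta,\zeta^2,\zeta^4\}$ with $\zeta$ of order 7.
\end{prop}
\begin{proof}
We use two facts on irreducible complex 3-dimensional representations of $B$. First, such a representation is determined by the eigenvalues of a generator \cite{TW}. Second, if its image is finite, the eigenvalues are distinct and one of the following holds: the generator has projective order at most 5, two eigenvalues are opposite, or they are proportional to $\zeta,\zeta^2,\zeta^4$. In the last case the image is indeed finite modulo scalars \cite[Theorem 2.1]{RT}. Note that for projective order at most 5, three distinct eigenvalues always satisfy a relation $\la_i^2=\la_j\la_k$.

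The equations $\la_i^2=-\la_j\la_k$ describe the zeros of $D_W$, so we may assume $\rho_{q,t}$ irreducible. By the first fact, the characteristic polynomials of all braids, in the scalar multiples of $\rho_{q,t}$, depend only on the unordered eigenvalues. This holds for indeterminate eigenvalues, and hence in every characteristic. Permuting and rescaling the $\la_i$ thus reduces the case $\la_i=-\la_j$ to $q^2=1$, and the case $\la_i^2=\la_j\la_k$ to Proposition \ref{curves}(1). So the conditions are necessary.

Suppose that they hold. Then $\Gamma$ is infinite modulo scalars, by the second fact or by (c). So either $\Gamma^\circ$ is irreducible, or it has three eigenlines that $\si_1$ permutes nontrivially. The latter would give $\la_i=-\la_j$ or $\la_1^2=\la_2\la_3$. Hence the derived group of $\Gamma^\circ$ is $SL_3$, or is irreducible of type $A_1$. In the second case the representation is self-dual for it, and the multiset of the $\la_i$ is stable under some map $z\mapsto\mu/z$. This gives an excluded relation $\la_i^2=\pm\la_j\la_k$.
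\end{proof}

\begin{thebibliography}{CGW}
\bibitem[BH]{BH} F. Beukers, G. Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. 95 (1989).
\bibitem[Bi]{Bi} S. Bigelow, \emph{Braid groups are linear}, J. Amer. Math. Soc. 14 (2001).
\bibitem[BW]{BW} J. Birman, H. Wenzl, \emph{Braids, link polynomials and a new algebra}, Trans. Amer. Math. Soc. 313 (1989).
\bibitem[Bu]{Bu} R. Budney, \emph{On the image of the Lawrence--Krammer representation}, arXiv:math/0202246.
\bibitem[CGW]{CGW} A.M. Cohen, D.A.H. Gijsbers, D.B. Wales, \emph{BMW algebras of simply laced type}, arXiv:math/0310011.
\bibitem[CW]{CW} A.M. Cohen, D.B. Wales, \emph{Linearity of Artin groups of finite type}, Israel J. Math. 131 (2002).
\bibitem[De]{De} V. Deodhar, \emph{On some geometric aspects of Bruhat orderings II}, J. Algebra 111 (1987).
\bibitem[Di]{Di} F. Digne, \emph{On the linearity of Artin braid groups}, J. Algebra 268 (2003).
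\bibitem[GP]{GP} M. Geck, G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford, 2000.
\bibitem[Kr1]{Kr1} D. Krammer, \emph{The braid group $B_4$ is linear}, Invent. Math. 142 (2000).
\bibitem[Kr2]{Kr2} D. Krammer, \emph{Braid groups are linear}, Ann. of Math. 155 (2002).
\bibitem[LP]{LP} M. Larsen, R. Pink, \emph{Finite subgroups of algebraic groups}, J. Amer. Math. Soc. 24 (2011).
\bibitem[LR]{LR} M. Larsen, E. Rowell, \emph{An algebra-level version of a link-polynomial identity of Lickorish}, arXiv:math/0605455.
\bibitem[LRW]{LRW} M. Larsen, E. Rowell, Z. Wang, \emph{The $N$-eigenvalue problem and two applications}, arXiv:math/0506025.
\bibitem[Le1]{Le1} C. Levaillant, \emph{Reducibility of the Cohen--Wales representation of the Artin group of type $D_n$}, arXiv:1103.5673.
\bibitem[Le2]{Le2} C. Levaillant, \emph{Tangles of type $E_n$ and a reducibility criterion for the Cohen--Wales representation of the Artin group of type $E_6$}, arXiv:1106.4463.
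\bibitem[LW]{LW} C. Levaillant, D.B. Wales, \emph{Parameters for which the Lawrence--Krammer representation is reducible}, arXiv:0901.3856.
\bibitem[Ma1]{Ma1} I. Marin, \emph{Sur les repr\'esentations de Krammer g\'en\'eriques}, arXiv:math/0504143.
\bibitem[Ma2]{Ma2} I. Marin, \emph{Krammer representations for complex braid groups}, arXiv:0711.3096.
\bibitem[Ne]{Ne} H. Negami, \emph{A closed signature formula for the Katz--Long--Moody Hermitian form}, arXiv:2609.11793.
\bibitem[RT]{RT} E. Rowell, I. Tuba, \emph{Finite linear quotients of $\mathcal B_3$ of low dimension}, arXiv:0806.0168.
\bibitem[So]{So} W.T. Song, \emph{The Lawrence--Krammer representation is unitary}, arXiv:math/0202214.
\bibitem[Ste]{Ste} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).
\bibitem[Sto]{Sto} A. Stoimenow, \emph{The density of Lawrence--Krammer and non-conjugate braid representations of links}, arXiv:0809.0033.
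\bibitem[TW]{TW} I. Tuba, H. Wenzl, \emph{Representations of the braid group $B_3$ and of $SL(2,\Z)$}, Pacific J. Math. 197 (2001).
\end{thebibliography}

\end{document}
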